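# FROBENIUS SUPERMANIFOLDS AND SCHLESINGER EQUATIONS: REDUCTION TO THE EVEN CASE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Manin–Merkulov correspondence between semisimple Frobenius (super)manifolds and strictly special solutions of the (supersymmetric) Schlesinger equations. The even case rests on a lemma about projectors, and the super case is reduced to it. The supermanifolds in question are odd tangent bundles of ordinary Frobenius manifolds, and every solution of the supersymmetric equations comes from an ordinary one by nilpotent shifts of the arguments.

## 0. Introduction

In Dubrovin's theory [D], a semisimple Frobenius manifold with flat identity and Euler field parametrizes an isomonodromic family of connections on $\mathbf P^1$. Manin and Merkulov [MM] characterized the Fuchsian families which occur: they are the strictly special solutions of Schlesinger's equations, equipped with an identity vector. They also defined supersymmetric versions of both notions, with an odd metric, and proved that the correspondence persists. This is the main theorem of [MM]. Its even half is 2.5 and Theorem 2.6.1 there, and its super half is Theorems 5.4.3 and 5.6.1.

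Their proof develops the super theory alongside the even one. It passes through the Darboux–Egoroff equations and the curvature of several connections, and some long computations ([MM], 4.5.3, 4.10.1, 5.4.1) are omitted. We know of no other proof of the super half.

Here we show that this second theory is not needed. Read the odd canonical coordinates $\theta^i$ as the differentials $du^i$, and let $Q=\sum\theta^i\partial/\partial u^i$ be the de Rham differential. Then the odd metric potential $\Psi$ and the supersymmetric Schlesinger matrices $A_j$ are necessarily
$$\Psi=\sum_i\theta^i\eta_i,\qquad A_j=a_j+\theta^jQa_j,$$
where $\sum\eta_i(du^i)^2$ is an ordinary Frobenius metric and $(a_j)$ is its ordinary Schlesinger solution. These two formulas reduce the super half to the even one. They appear to be new. The resulting proof uses no rotation coefficients, no Darboux–Egoroff equations and no result of [MM].

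For the even half we claim only a compact arrangement of known ideas. Proposition 1.2 belongs to Dubrovin's theory; see [D], [Hi], and the accounts [Se], [Mi]. The closed form $C$ and the reconstruction of flat coordinates from an eigenvector come from K. Saito's method of primitive sections, as presented in [S] and [He]. The closest treatment is that of Kato, Mano and Sekiguchi [KMS], whose §2 contains an equivalent of Lemma 1.3.2. The lift of a metric in 3.2 is the odd version of the complete lift of [YK], and such odd metrics were studied in [MS]. Frobenius structures are lifted to the even tangent bundle in [DLS], Appendix B.

In §1 we prove the even half (Theorem 1.4). In §2 we solve the supersymmetric Schlesinger equations in terms of the ordinary ones. In §3 we prove the super half (Theorem 3.3). Three printed formulas of [MM] need care, and we comment on them in 1.3, 2.4 and 2.5.

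## §1. The even correspondence

**1.1. Frobenius manifolds.** Manifolds are complex and connected, and functions are holomorphic. Whenever a metric is flat, we assume as in [MM] that its flat vector fields form a trivial local system; this holds on a covering. Let $g$ be a flat metric on an $n$-dimensional manifold $M$, and $T$ the space of flat fields. Vector fields are then $T$-valued functions, and the Levi-Civita connection $\nabla$ is ordinary differentiation.

A *Frobenius structure* adds a commutative associative product $\circ$ such that locally $g(X\circ Y,Z)=XYZ\Phi$ for some function $\Phi$ and all flat $X,Y,Z$. By the Poincaré lemma, this means that the operators $X\circ$ are self-adjoint and that the $\operatorname{End}T$-valued 1-form $C:X\mapsto X\circ$ is closed. We always assume the following.

a). There is a frame $(e_i)$ with $e_i\circ e_j=\delta_{ij}e_j$ (split semisimplicity).

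b). The identity $e=\sum e_i$ is flat.

c). An Euler field $E$ of weight $D\in\mathbf C$ is given: $\operatorname{Lie}_E(\circ)=\circ$ and $\operatorname{Lie}_Eg=Dg$.

Put
$$p_j=e_j\circ,\qquad V(X)=\nabla_XE-\tfrac D2X.\tag{1.1}$$
The equation $\operatorname{Lie}_Eg=Dg$ says that $V$ is skew. Moreover $V$ is constant: for flat $X,Y,Z$ the function $g(\nabla_X\nabla_YE,Z)$ is symmetric in $X,Y$ and skew in $Y,Z$, hence zero.

The $p_j$ are self-adjoint of rank one and form a *complete system of projectors*: $p_ip_j=\delta_{ij}p_j$ and $\sum p_j=1$. For any complete system, call $p_kBp_l$ the $(k,l)$-*block* of an operator $B$. Differentiating $p_j^2=p_j$, we see that

$(*)$ *a first derivative of $p_j$ has nonzero blocks only at $(j,k)$ and $(k,j)$ with $k\ne j$.*

**1.2. Proposition.** *a). Write $E=\sum u^ie_i$. Then the $u^i$ are local coordinates, $e_i=\partial_i:=\partial/\partial u^i$, and $\partial_ip_j=\partial_jp_i$.*

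*b). Conversely, let $g$ be a flat metric, diagonal in coordinates $u^i$. Assume that $e=\sum\partial_i$ is flat and that $\operatorname{Lie}_Eg=Dg$ for $E=\sum u^i\partial_i$. Then $\partial_i\circ\partial_j=\delta_{ij}\partial_j$ defines a Frobenius structure as in 1.1.*

**Proof.** a). Let $(\nu^j)$ be the coframe dual to $(e_j)$, so that $C=\sum p_j\nu^j$. By $(*)$, the $(k,k)$-block of $dC$ is $p_k\,d\nu^k$. Hence $d\nu^k=0$. Applying $\operatorname{Lie}_E$ to $e_j\circ e_j=e_j$ gives $e_j+2[E,e_j]\circ e_j=[E,e_j]$, whence $[E,e_j]=-e_j$. Therefore
$$\nu^j=\operatorname{Lie}_E\nu^j=d(\nu^j(E))=du^j,$$
and $dC=0$ reads $\partial_ip_j=\partial_jp_i$.

b). Only $dC=0$ needs proof. Let $e_j$ be the field $\partial_j$ viewed as a $T$-valued function, so that $\partial_ie_j=\partial_je_i$. For distinct $i,j,k$, the function $g(\partial_ie_j,e_k)$ is symmetric in $i,j$ and skew in $j,k$, hence zero (this is the classical theorem of Dupin). Thus for $i\neq j$ the vector $(\partial_ip_j)e_j=(1-p_j)\partial_ie_j$ is proportional to $e_i$. By $(*)$ and self-adjointness, $\partial_ip_j$ has only the blocks $(i,j)$ and $(j,i)$, and so does $\partial_ip_j-\partial_jp_i$. The latter operator sends $e$ to $\partial_ie_j-\partial_je_i=0$, so both of its blocks vanish. ∎

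From now on we fix $M$ together with functions $u^i$ which are local coordinates and take pairwise distinct values at each point. (Such points are dense, so flatness statements extend to the remaining points by continuity.) We put $E=\sum u^i\partial_i$. A *Frobenius structure of weight $D$ on $M$* will be one with these canonical coordinates. By 1.2, it amounts to a metric as in b).

**1.3. Schlesinger's equations.** For functions $a_j:M\to\operatorname{End}T$ these are
$$da_j=\sum_{i\ne j}[a_j,a_i]\,d\log(u^i-u^j),$$
or equivalently
$$(u^i-u^j)\,\partial_ia_j=[a_j,a_i]\quad(i\ne j),\qquad\sum_ja_j=\text{const}.\tag{1.2}$$
For operators acting on the left, this order of the bracket expresses flatness (see 1.5), and it is the order used in [MM], §5. The opposite order, printed in [MM], (2.7), gives the same equations for the transposed matrices.

**1.3.1. Definition.** *A strictly special solution with identity of weight $D$ consists of an $n$-dimensional space $T$ with a nondegenerate symmetric form $g$, a skew operator $V$ on $T$, a complete system of self-adjoint rank one projectors $p_j:M\to\operatorname{End}T$, and a vector $e\in T$, such that:*

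*a). The functions $a_j=-(V+\kappa)p_j$ satisfy (1.2) for every $\kappa\in\mathbf C$.*

*b). $Ve=(1-\frac D2)e$, and the vectors $e_j=p_je$ vanish nowhere.*

This combines [MM], 2.4.1, 2.4.3 and 2.5.1. There the $a_j$ with $\kappa=\frac12$ are also required not to vanish, which is automatic since $\operatorname{Tr}a_j=-\kappa$.

**1.3.2. Lemma.** *Let $(p_j)$ be a complete system of projectors and $V$ a constant operator. The following are equivalent.*

*a). The functions $a_j=-(V+\kappa)p_j$ satisfy (1.2) for every $\kappa$.*

*b). $(u^i-u^j)\,\partial_ip_j=p_iVp_j-p_jVp_i$ for $i\ne j$.*

*c). $\partial_ip_j=\partial_jp_i$ and $Ep_j=[V,p_j]$ for all $i,j$.*

**Proof.** The sum $\sum a_j=-(V+\kappa)$ is constant, and for $i\ne j$
$$(u^i-u^j)\partial_ia_j-[a_j,a_i]=-(V+\kappa)\big((u^i-u^j)\partial_ip_j-p_iVp_j+p_jVp_i\big).$$
Since $V+\kappa$ is invertible for some $\kappa$, a) and b) are equivalent.

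Both b) and c) imply $\partial_ip_j=\partial_jp_i$, so assume this. Then $\sum_i\partial_ip_j=\partial_j\sum_i p_i=0$, and hence
$$Ep_j-[V,p_j]=\sum_{i\ne j}\big((u^i-u^j)\partial_ip_j-p_iVp_j+p_jVp_i\big).$$
By $(*)$, applied to both $p_j$ and $p_i$, the $i$-th summand has only the blocks $(i,j)$ and $(j,i)$. So the sum vanishes iff every summand does. ∎

**1.4. Theorem.** *Formulas (1.1) define a bijection between Frobenius structures of weight $D$ on $M$ and isomorphism classes of strictly special solutions with identity of weight $D$.*

**Proof.** Start with a Frobenius structure. The tensor $p_j=\partial_j\otimes du^j$ is invariant under $E$, so
$$0=\operatorname{Lie}_Ep_j=Ep_j-[\nabla E,p_j]=Ep_j-[V,p_j].$$
Together with 1.2 a), this is condition c) of the Lemma. Since $e$ is flat, $\nabla_eE=[e,E]=e$, which gives $Ve=(1-\frac D2)e$. Finally, $p_je=\partial_j$ does not vanish.

Now start with a solution. The vectors $e_j=p_je$ form an orthogonal frame of $\mathcal O_M\otimes T$. Any Frobenius structure producing this solution must identify $\partial_j$ with $e_j$. This determines the metric, and proves uniqueness.

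Make this identification. By the Lemma, $\partial_ie_j=\partial_je_i$, so locally $e_j=\partial_jx$ for a $T$-valued function $x$. In the chart $x$ the metric is constant. Hence it is flat, $T$ is its space of flat fields, and $\sum\partial_j=e$ is flat. The form $C=\sum p_jdu^j$ is self-adjoint and closed. Again by the Lemma,
$$\nabla_{\partial_j}E=\partial_j\sum_ku^kp_ke=e_j+(Ep_j)e=e_j+[V,p_j]e=\Big(V+\frac D2\Big)e_j.\tag{1.3}$$
Since $V$ is skew, $E$ is an Euler field of weight $D$, and (1.1) returns the given data. ∎

**1.5. Corollary (the second structure connection).** *For every $\kappa$ the connection $d+\sum_j a_j\,d\log(\lambda-u^j)$ is flat. For $\kappa=\frac12$ and fixed $\lambda$, it is the Levi-Civita connection of the metric $g(RX,Y)$, where $R=(U-\lambda)^{-1}$ and $U=\sum u^jp_j$.*

**Proof.** Put $\omega_j=d\log(\lambda-u^j)$ and $\omega_{ij}=d\log(u^i-u^j)$. By Arnold's identity $\omega_i\wedge\omega_j=\omega_{ij}\wedge(\omega_j-\omega_i)$, the curvature is
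$$\sum_j\Big(da_j-\sum_{i\ne j}[a_j,a_i]\,\omega_{ij}\Big)\wedge\omega_j=0.$$
For $\kappa=\frac12$ the connection matrix along $\partial_i$ is $B_i=-(V+\frac12)Rp_i$. There is no torsion, since $B_ie_j=0$ for $j\ne i$. By 1.3.2 c), $\partial_iU=p_i+[V,p_i]$. Therefore $RB_i+B_i^*R=-R(\partial_iU)R=\partial_iR$, so the metric is preserved. ∎

**1.6. Example.** The initial conditions for the quantum cohomology of $\mathbf P^r$ ([MM], Theorem 3.9.1) follow from (1.1) by a standard finite Fourier transform; cf. [G]. As in [MM], we take this Frobenius manifold as given. Its flat basis $\Delta_0,\dots,\Delta_r$ satisfies $g(\Delta_a,\Delta_b)=\delta_{a+b,r}$ and $V\Delta_a=(\frac r2-a)\Delta_a$.

Put $q=\exp\frac{x_1}{r+1}$ and $\zeta=\exp\frac{2\pi\sqrt{-1}}{r+1}$. At the point $(x_0,x_1,0,\dots,0)$ we have $\Delta_a=\Delta_1^{\circ a}$, $\Delta_1^{\circ(r+1)}=q^{r+1}\Delta_0$ and $E=x_0\Delta_0+(r+1)\Delta_1$. Hence
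$$\Delta_a=\sum_k(\zeta^kq)^ae_k,\qquad e_j=\frac1{r+1}\sum_a(\zeta^jq)^{-a}\Delta_a.$$
This gives $u^j=x_0+(r+1)\zeta^jq$ and $g(e_j,e_j)=g(\Delta_0,e_j)=\zeta^jq^{-r}/(r+1)$. For $k\ne j$, the coefficient of $e_k$ in $Ve_j$ is
$$\frac1{r+1}\sum_a\Big(\frac r2-a\Big)\zeta^{(k-j)a}=\frac1{1-\zeta^{k-j}}.$$

## §2. Solution of the supersymmetric Schlesinger equations

**2.1. Notation.** Let $\mathcal M=M\times\mathbf C^{0|n}$, with odd coordinates $\theta^i$. Put
$$\iota_i=\frac{\partial}{\partial\theta^i},\qquad\mathcal D_i=\iota_i+\theta^i\partial_i,\qquad Q=\sum_i\theta^i\partial_i,$$
so that $[\mathcal D_i,\mathcal D_j]=2\delta_{ij}\partial_i$. For $i\ne j$ put
$$\theta_{ij}=\theta^i-\theta^j,\qquad z_{ij}=u^i-u^j-\theta^i\theta^j,\qquad c_{ij}=\frac{\theta_{ij}}{z_{ij}}=\frac{\theta_{ij}}{u^i-u^j}=c_{ji}.$$
The *supersymmetric Schlesinger equations* ([MM], (5.2), (5.3)) for even $\operatorname{End}T$-valued functions $A_j$ on $\mathcal M$ are
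$$\mathcal D_iA_j=c_{ij}[A_j,A_i]\quad(i\ne j),\qquad\mathcal D_jA_j=\sum_{i\ne j}c_{ij}[A_j,A_i].\tag{2.1}$$
Given the first group of equations, the second says that $\sum A_j$ is constant.

Our tool is the operator
$$S_j=1+\theta^jQ.$$
It is the substitution $u^k\mapsto u^k+\theta^j\theta^k$. Thus it is a ring homomorphism, and $S_j(u^i-u^j)=z_{ij}$.

**2.1.1. Lemma.** *Let $\varphi$ and $\varphi_1,\dots,\varphi_n$ be functions of $u$ alone.*

*a). $\mathcal D_jQ\varphi=S_j\partial_j\varphi$.*

*b). For $i\ne j$ we have $\mathcal D_iS_j\varphi=\theta_{ij}S_j\partial_i\varphi$ and $\theta_{ij}S_j=\theta_{ij}S_i$.*

*c). If $\partial_i\varphi_j=\partial_j\varphi_i$ for all $i,j$, then $\sum S_j\varphi_j=\sum\varphi_j$.*

**Proof.** Part a) follows from $\iota_jQ\varphi=\partial_j\varphi$. By a),
$$\mathcal D_iS_j\varphi=\theta^i\partial_i\varphi-\theta^jS_i\partial_i\varphi=(\theta_{ij}+\theta^i\theta^jQ)\partial_i\varphi=\theta_{ij}S_j\partial_i\varphi.$$
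Also $S_i-S_j=\theta_{ij}Q$ and $\theta_{ij}^2=0$, which proves b). In c), the difference of the two sides is $\sum_{j,k}\theta^j\theta^k\partial_k\varphi_j=0$. ∎

**2.2. Theorem.** *Restriction to $\theta=0$ is a bijection from the solutions of (2.1) to the solutions of (1.2). Its inverse is $A_j=S_ja_j$.*

**Proof.** Apply $\mathcal D_i$ to the first equation in (2.1) and put $\theta=0$. Since $\mathcal D_i^2=\partial_i$, the restrictions $a_j$ satisfy the first equation in (1.2). Their sum is constant as well.

Conversely, let $(a_j)$ solve (1.2), and put $A_j=S_ja_j$. By 2.1.1 b),
$$\mathcal D_iA_j=\theta_{ij}\,S_j\Big(\frac{[a_j,a_i]}{u^i-u^j}\Big)=c_{ij}[S_ja_j,S_ja_i]=c_{ij}[A_j,A_i].$$
Equations (1.2) give $\partial_ia_j=\partial_ja_i$, so $\sum A_j=\sum a_j$ is constant by 2.1.1 c).

Finally, any solution of (2.1) satisfies
$$\sum_i\theta^i\iota_iA_j=\sum_i\theta^i\mathcal D_iA_j=\sum_{i\ne j}(\theta^i+\theta^j)\,c_{ij}[A_j,A_i].$$
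On the left, the part of $A_j$ of degree $k$ in $\theta$ is multiplied by $k$. The degree $k$ part on the right involves only parts of the $A_i$ of lower degree. By induction, a solution is determined by its restriction. ∎

**2.3. Strictly special solutions on $\mathcal M$.** We define these as in 1.3.1, with even projectors $P_j$ on $\mathcal M$ in place of $p_j$ and with (2.1) in place of (1.2). The weight $D'$ is now defined by $Ve=\frac{3-2D'}4e$. This is [MM], Definition 5.5.1, with the parity of $T$ reversed. There $T$ is purely odd, so the form is called skew and $V$ is called symmetric. From now on
$$D'=D-\tfrac12,$$
so that the two conditions on $Ve$ agree.

**2.3.1. Corollary.** *The formula $P_j=S_jp_j$, with $T,g,V,e$ unchanged, is a bijection from the strictly special solutions of weight $D$ on $M$ to those of weight $D'$ on $\mathcal M$. The vectors $f_j=S_je_j$ form an orthogonal frame with $\sum f_j=e$, and $P_j$ is the orthogonal projector onto $f_j$.*

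**Proof.** Start on $M$. The $f_j$ form a frame, because they restrict to the $e_j$. Applying $S_j$ to the formula $p_jv=g(e_j,v)\,e_j/g(e_j,e_j)$, $v\in T$, we get
$$P_jv=\frac{g(f_j,v)}{g(f_j,f_j)}\,f_j.$$
By 1.3.2 c) and 2.1.1 c), $\sum P_j=1$ and $\sum f_j=e$. Comparing coefficients in $f_k=\sum_jP_jf_k$ shows that the frame is orthogonal. So the $P_j$ form a complete system of self-adjoint rank one projectors, and $P_je=f_j$ vanishes nowhere. By 2.2, the functions $-(V+\kappa)P_j$ solve (2.1).

Conversely, by 2.2 a strictly special solution on $\mathcal M$ restricts to one on $M$, and $(V+\kappa)P_j=(V+\kappa)S_jp_j$ for all $\kappa$. Hence $P_j=S_jp_j$. ∎

**2.4. The associated connection.** Adjoin coordinates $(u^0,\theta^0)$ on $\mathbf P^{1|1}$ and extend the notation of 2.1 to the index $0$. The *structure connection* has connection form $\sum_jA_j\,d\log z_{j0}$ along the fields $\mathcal D_0,\dots,\mathcal D_n$. Since $\mathcal D_j\log z_{j0}=\mathcal D_0\log z_{j0}=c_{j0}$, its covariant derivatives are
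$$\check\nabla_i=\mathcal D_i+c_{i0}A_i,\qquad\check\nabla_0=\mathcal D_0+\sum_jc_{j0}A_j.\tag{2.2}$$
(Formulas (5.1) and (5.7) of [MM] print the opposite sign in the direction $0$. The sign here is the one required by the definition of a logarithmic pole in [MM], 5.1.) As in [MM], 4.4, the covariant derivative along $\partial_a$ is defined to be $\check\nabla_a^2$. Flatness therefore means that the operators (2.2) anticommute pairwise.

**2.4.1. Proposition.** *If $(A_j)$ solves (2.1), the connection (2.2) is flat.*

**Proof.** For distinct $i,j\geq1$, equations (2.1) give
$$[\check\nabla_i,\check\nabla_j]=(c_{j0}c_{ij}+c_{ij}c_{i0}+c_{i0}c_{j0})[A_i,A_j].$$
With $u_{ab}=u^a-u^b$, the scalar factor equals
$$\theta_{i0}\theta_{j0}\,\frac{-u_{i0}+u_{j0}+u_{ij}}{u_{ij}u_{i0}u_{j0}}=0.$$
(For elliptic analogues of this identity see [LOZ].) Next, $\mathcal D_ic_{i0}+\mathcal D_0c_{i0}=[\mathcal D_i,\mathcal D_0]\log z_{i0}=0$, and (2.1) gives $\mathcal D_iA_i=\sum_{j\ne i}\mathcal D_jA_i$. Hence $[\check\nabla_i,\check\nabla_0]=\sum_{j\ne 0,i}[\check\nabla_i,\check\nabla_j]=0$. ∎

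**2.5. Remark.** In [MM], Theorem 5.3.1, equations (2.1) are said to be equivalent to
$$dA_j=\sum_{i\ne j}[A_j,A_i]\,d\log z_{ij}.\tag{2.3}$$
Evaluating (2.3) on the $\mathcal D_i$ gives (2.1), but the converse fails. Indeed, by 2.2,
$$z_{ij}\,\partial_iA_j=[A_j,S_ja_i]=[A_j,A_i]-\theta_{ij}[A_j,Qa_i].$$
Taking the coefficient of $\theta^i\theta^k$ in the last term, we see that (2.3) forces $[a_j,[a_i,a_k]]=0$ for distinct $i,j,k$. For a strictly special solution this operator sends $e_k$ to $-(V+\kappa)p_jVp_iVe_k$. In Example 1.6 with $r\ge2$ and generic $\kappa$, this vector is nonzero.

So the correspondence must be read with (2.1), which are the equations that [MM] names supersymmetric Schlesinger equations. Solutions of (2.3) are a special case, and Theorem 3.3 b) below covers them too.

## §3. The supersymmetric correspondence

**3.1. Frobenius supermanifolds.** We recall the definitions of [MM], §4, in canonical coordinates. The SUSY-structure is the subsheaf $\mathcal T_1$ of the tangent sheaf spanned by the $\mathcal D_i$. The splitting, the involutions and the products are given by fixed formulas in these coordinates. The only variable datum is the *Egoroff metric*, a nondegenerate odd form
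$$G(\partial_i,\partial_j)=-\delta_{ij}\partial_i\Psi,\qquad G(\partial_i,\mathcal D_j)=\delta_{ij}\psi_i,\qquad G(\mathcal D_i,\mathcal D_j)=0,$$
where $\Psi$ is an odd function and $\psi_i=\mathcal D_i\Psi$. The sign rules are $G(X,Y)=(-1)^{XY}G(Y,X)$ and $G(fX,Y)=(-1)^ffG(X,Y)$, where symbols in exponents stand for their parities. In the coordinate frame this becomes
$$G(\partial_i,\partial_j)=-\delta_{ij}\partial_i\Psi,\qquad G(\partial_i,\iota_j)=\delta_{ij}\,\iota_i\Psi,\qquad G(\iota_i,\iota_j)=0.\tag{3.1}$$

Let $\nabla$ be the Levi-Civita connection of $G$, and write $X\cdot f=(-1)^XXf$. For pairwise supercommuting fields, Koszul's formula reads
$$2G(\nabla_XY,Z)=X\cdot G(Y,Z)+(-1)^{XY}\,Y\cdot G(X,Z)-(-1)^{Z(X+Y)}Z\cdot G(X,Y).\tag{3.2}$$
Define a projection $\pi$ of the tangent sheaf onto $\mathcal T_1$, and a connection on $\mathcal T_1$, by
$$\pi(\partial_i)=\sum_k\frac{\mathcal D_k\psi_i}{2\psi_k}\,\mathcal D_k,\qquad\widetilde\nabla_XY=\pi(\nabla_XY)\quad(X,Y\in\mathcal T_1).\tag{3.3}$$
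The two odd identities and the Euler field are
$$\bar\varepsilon=\sum\iota_i,\qquad\varepsilon=\sum\mathcal D_i,\qquad\mathcal E=\sum\big(u^i\partial_i+\tfrac12\theta^i\iota_i\big).$$

**3.1.1. Definition.** *A Frobenius structure of weight $D'$ on $\mathcal M$ (semisimple, with Euler field and flat identities) is an Egoroff metric $G$ such that*

*(i) $G$ is flat; (ii) $\nabla\bar\varepsilon=0$; (iii) $\operatorname{Lie}_{\mathcal E}G=D'G$; (iv) $\widetilde\nabla\varepsilon=0$.*

To such a structure Manin and Merkulov attach the following form and operators on $\mathcal T_1$:
$$h(\mathcal D_i,\mathcal D_j)=\delta_{ij}\psi_i,\qquad\mathcal P_j(\mathcal D_i)=\delta_{ij}\mathcal D_j,\qquad\mathcal V(X)=\pi(\nabla_X\mathcal E)-\tfrac12\big(D'-\tfrac12\big)X.\tag{3.4}$$
As in 2.3, we reverse the parity of $\mathcal T_1$ and regard $h$ as a symmetric form.

**3.2. The odd lift of a metric.** Identify $\theta^i$ with $du^i$. Then $\mathcal M$ is the odd tangent bundle of $M$, and $Q$ is the de Rham differential. Any chart $(x^a)$ on $M$ gives a chart $(x^a,\xi^a=Qx^a)$ on $\mathcal M$, with coordinate fields $\partial_a,\iota_a$. For a metric $g$ on $M$ define an odd metric $\hat g$ by
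$$\hat g(\partial_a,\partial_b)=-Qg_{ab},\qquad\hat g(\partial_a,\iota_b)=g_{ab},\qquad\hat g(\iota_a,\iota_b)=0.\tag{3.5}$$

**3.2.1. Lemma.** *The metric $\hat g$ does not depend on the chart. It is flat iff $g$ is flat, and in that case flat coordinates $x$ for $g$ give flat coordinates $(x,\xi)$ for $\hat g$.*

**Proof.** For another chart $(y^\alpha)$ put $J^a_\alpha=\partial x^a/\partial y^\alpha$. Summing over repeated indices, we have
$$\iota_\alpha=J^a_\alpha\iota_a,\qquad\partial_\alpha=J^a_\alpha\partial_a+(QJ^a_\alpha)\iota_a.$$
By the Leibniz rule, $\hat g(\partial_\alpha,\partial_\beta)=-Q(J^a_\alpha J^b_\beta g_{ab})$. The other two formulas in (3.5) are clearly preserved.

If the $g_{ab}$ are constant, so are the coefficients (3.5). For the converse, (3.2) gives
$$\hat g(\nabla_{\partial_a}\iota_b,\iota_c)=0,\qquad2\hat g(\nabla_{\partial_a}\iota_b,\partial_c)=\partial_ag_{bc}+\partial_bg_{ac}-\partial_cg_{ab}.$$
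Thus $\nabla_{\partial_a}\iota_b=\Gamma_{ab}^c\iota_c$, with the Christoffel symbols of $g$. If $\hat g$ is flat, the operators $\nabla_{\partial_a}$ commute, and hence $g$ is flat. ∎

**3.3. Theorem.** *a). Let $G$ be a Frobenius structure of weight $D'$ on $\mathcal M$. Then $\widetilde\nabla$ is flat, its horizontal sections trivialize $\mathcal T_1$, and $h$ and $\mathcal V$ are horizontal. In this trivialization, $(h,\mathcal V,(\mathcal P_j),\varepsilon)$ is a strictly special solution of (2.1) with identity of weight $D'$. Its structure connection is flat for every $\kappa$.*

*b). Every strictly special solution of (2.1) with identity of weight $D'$ arises in this way from a unique Frobenius structure on $\mathcal M$.*

*c). The Frobenius structures of weight $D'$ on $\mathcal M$ are exactly the lifts $\hat g$ of the Frobenius structures of weight $D=D'+\frac12$ on $M$.*

**Proof.**

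**Step 1 (the potential is a closed 1-form).** Let $G$ satisfy (ii). Put $Y=\bar\varepsilon$ and $Z=\partial_j$ in (3.2), and take $X=\iota_i$, then $X=\partial_i$, with $i\ne j$. By (3.1) we get
$$\iota_i\iota_j\Psi=0,\qquad\partial_i\iota_j\Psi=\partial_j\iota_i\Psi.$$
Since $\Psi$ is odd, this means that
$$\Psi=\sum_i\theta^i\eta_i(u),\qquad\partial_i\eta_j=\partial_j\eta_i.\tag{3.6}$$
For any potential (3.6) we have $\iota_i\Psi=\eta_i$ and $\partial_i\Psi=Q\eta_i$. Comparing (3.1) with (3.5), we find
$$G=\hat g,\qquad g=\sum_i\eta_i(du^i)^2.$$
Conversely, every Frobenius metric $g$ on $M$ is of this form, because $\sum\eta_idu^i=g(e,\cdot)$ is closed when $e$ is flat.

**Step 2 (comparison of the axioms).** Let $\Psi$ be as in (3.6). By 3.2.1, condition (i) holds iff $g$ is flat. In that case the local system of flat fields of $G$ consists of two copies of that of $g$. In flat coordinates $\bar\varepsilon=\sum e^a\iota_a$, where the $e^a$ are the components of $e$. So (ii) holds iff $e$ is flat.

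Next, $[\mathcal E,\partial_i]=-\partial_i$, $[\mathcal E,\iota_i]=-\frac12\iota_i$ and $[\mathcal E,Q]=-\frac12Q$. Hence $\operatorname{Lie}_{\mathcal E}\hat g$ is given by (3.5) with $\eta_i$ replaced by $E\eta_i+\frac32\eta_i$, whereas $\operatorname{Lie}_Eg$ has coefficients $E\eta_i+2\eta_i$. So (iii) holds iff $\operatorname{Lie}_Eg=Dg$.

By 1.2 b) and Step 1, the Egoroff metrics satisfying (i)–(iii) are exactly the lifts of the Frobenius structures of weight $D$ on $M$.

**Step 3 (comparison of the solutions).** Let $G=\hat g$ be such a lift. Let $(T,g,V,(p_j),e)$ be the solution attached to $g$ by 1.4, and let $P_j,f_j$ be as in 2.3.1. Take a local flat chart $x$ with values in $T$, so that $\partial_jx=e_j$. The function $\xi=Qx=\sum\theta^je_j$ is defined globally. For a vector field $Z$ on $\mathcal M$ put
$$\rho(Z)=Z\xi\in\mathcal O_{\mathcal M}\otimes T.$$
The components of $\xi$ are flat coordinates, so
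$$\rho(\nabla_XZ)=X\rho(Z).\tag{3.7}$$
By 2.1.1 a), $\rho(\mathcal D_j)=S_je_j=f_j$. Also $g(f_j,f_j)=S_j\eta_j=\psi_j$. Hence, by 2.3.1, $\rho$ identifies $\mathcal T_1$ (with reversed parity) with $\mathcal O_{\mathcal M}\otimes T$, and takes $h,\mathcal P_j,\varepsilon$ to $g,P_j,e$.

We claim that $\rho\pi=\rho$. We have $\rho(\partial_i)=\mathcal D_i^2\xi=\mathcal D_if_i$. For $k\ne i$, orthogonality and $\mathcal D_if_k=-\mathcal D_kf_i$ give
$$g(\mathcal D_if_i,f_k)=-g(f_i,\mathcal D_if_k)=g(f_i,\mathcal D_kf_i)=\tfrac12\mathcal D_k\psi_i.$$
The two ends are also equal for $k=i$. Thus
$$\rho(\partial_i)=\sum_k\frac{\mathcal D_k\psi_i}{2\psi_k}f_k=\rho(\pi\partial_i),$$
which proves the claim.

Now (3.7) gives $\rho(\widetilde\nabla_XY)=X\rho(Y)$. So $\rho$ takes $\widetilde\nabla$ to the trivial connection. In particular (iv) holds, because $\rho(\varepsilon)=e$ is constant. Together with Step 2, this proves c).

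Finally, (1.3) says that $\partial_j(Ex)=(V+\frac D2)e_j$. Therefore
$$\rho(\mathcal E)=\mathcal EQx=Q(Ex)-\tfrac12Qx=\Big(V+\frac{D-1}2\Big)\xi.$$
By (3.7), $\rho(\pi\nabla_X\mathcal E)=(V+\frac{D-1}2)\rho(X)$. Since $\frac{D-1}2=\frac12(D'-\frac12)$, the map $\rho$ takes $\mathcal V$ to $V$.

We have shown that construction (3.4) is the composite
$$\hat g\ \longmapsto\ g\ \longmapsto\ (T,g,V,(p_j),e)\ \longmapsto\ (T,g,V,(S_jp_j),e).$$
The three arrows are bijections, by c), 1.4 and 2.3.1 respectively. With 2.4.1, this proves a) and b). ∎

**3.4. Odd constants.** In [MM], 4.1, families over a base supermanifold are also allowed. The proof applies to them, with "constant" meaning a function on the base, except at one point. Step 1 now gives
$$\Psi=\Psi_0(u)+\sum\theta^i\eta_i(u),$$
with $\Psi_0$ odd. We show that (iv) forces $\Psi_0$ to be constant, so that it does not affect $G$.

For $X=\mathcal D_i$ and $Y=\mathcal D_j$ with $i\ne j$, formula (3.2) is valid for $Z=\partial_k$. It is also valid for $Z=\mathcal D_k$, since the bracket terms of the general Koszul formula are multiples of $G(\partial_i,\mathcal D_j)=0$ and $G(\partial_j,\mathcal D_i)=0$. Using $\mathcal D_i\psi_j=-\mathcal D_j\psi_i$, we obtain
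$$\nabla_{\mathcal D_i}\mathcal D_j=\frac{\mathcal D_i\psi_j}{2\psi_i}\,\mathcal D_i+\frac{\mathcal D_i\psi_j}{2\psi_j}\,\mathcal D_j.$$
As there is no torsion, $\nabla_{\mathcal D_i}\mathcal D_i=\partial_i$. Summing over $j$ and applying (3.3), we get
$$\widetilde\nabla_{\mathcal D_i}\varepsilon=\frac{\mathcal D_i\big(\sum_j\psi_j\big)}{2\psi_i}\,\mathcal D_i.$$
So (iv) says that $\sum_j\psi_j=\sum_j\eta_j+Q\Psi_0$ is constant. Its part linear in $\theta$ is $Q\Psi_0$, which must therefore vanish. Hence $\Psi_0$ is constant, and Theorem 3.3 holds in families as well.
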